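\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newcommand{\nc}{\newcommand}
\nc{\BZ}{\mathbb Z}\nc{\BN}{\mathbb N}\nc{\BQ}{\mathbb Q}\nc{\BC}{\mathbb C}
\nc{\CA}{\mathcal A}\nc{\CD}{\mathcal D}\nc{\CU}{\mathcal U}\nc{\CM}{\mathcal M}
\nc{\CF}{\mathcal F}\nc{\CK}{\mathcal K}\nc{\CR}{\mathcal R}\nc{\CP}{\mathcal P}
\nc{\CE}{\mathcal E}
\nc{\fU}{\mathfrak U}\nc{\fB}{\mathfrak B}\nc{\fI}{\mathfrak I}\nc{\fJ}{\mathfrak J}
\nc{\fM}{\mathfrak M}\nc{\fT}{\mathfrak T}\nc{\fS}{\mathfrak S}\nc{\fg}{\mathfrak g}
\nc{\ba}{\mathbf a}\nc{\bn}{\mathbf n}\nc{\bm}{\mathbf m}\nc{\bW}{\mathbf W}
\nc{\sw}{\mathsf w}\nc{\sz}{\mathsf z}\nc{\sB}{\mathsf B}\nc{\sD}{\mathsf D}
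\nc{\sA}{\mathsf A}\nc{\ul}{{\underline\lambda}}\nc{\eps}{\epsilon}
\nc{\gr}{\operatorname{gr}}\nc{\CT}{\operatorname{CT}}\nc{\Sym}{\operatorname{Sym}}
\nc{\ad}{\operatorname{ad}}\nc{\res}{\operatorname{res}}\nc{\dist}{\operatorname{dist}}

\begin{document}
\title[Shifted quantum affine algebras at roots of unity]
{Truncated shifted quantum affine algebras and $K$-theoretic Coulomb branches at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkelberg and Tsymbaliuk mapped the truncated shifted quantum affine algebras of type $ADE$ to quantized $K$-theoretic Coulomb branches, and conjectured that the map is bijective over $\BC(v)$. We define this map over $\BZ[v^{\pm1}]$ and prove that it is onto. We then find all values of $v$, in any field, at which it is bijective for every truncation. In type $A$ there are no exceptions. In types $D$ and $E$ it fails exactly when the order of $v^2$ is less than half the Coxeter number, apart from order $4$ in type $E_6$.
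\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary}
Let $\fg$ be a simple Lie algebra of type $ADE$ with Coxeter number $h$. Let $\ul$ be a sequence of fundamental coweights with sum $\lambda$, and let $\mu\le\lambda$ be a coweight. Finkelberg and Tsymbaliuk \cite[\S\S7--8]{FT} constructed a homomorphism $\overline\Phi$, over $\BC(v)$, from the truncated shifted quantum affine algebra $\CU^\ul_\mu$ to the quantized $K$-theoretic Coulomb branch $\CA^v$ of the corresponding quiver gauge theory. They conjectured that it is bijective. They also asked for an integral form of $\CU^\ul_\mu$ matching that of $\CA^v$.

The algebra $\CA^v$ is defined over $R=\BZ[v^{\pm1}]$, so the conjecture has a version for every value of $v$ in every field. We decide all these versions. Put $q=v^2$. Our integral form $\fU^\ul_\mu$ is obtained by closing the rescaled Drinfeld generators, and then the truncation relations, under the operation $(xy-yx)/(q-1)$; see Definition~\ref{def}. Set
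\[
\sB=\begin{cases}\emptyset&\text{in type }A,\\ \{1,2,3,5\}&\text{in type }E_6,\\ \{1,2,\dots,\frac h2-1\}&\text{in types }D_n,\ E_7,\ E_8.\end{cases}
\]

\begin{Thm}\label{main}
(a) For all $\ul,\mu$, the map $\overline\Phi$ gives a surjection of $R$-algebras $\fU^\ul_\mu\to\CA^v$.

(b) This map becomes an isomorphism when the elements $q^\ell-1$, $\ell\in\sB$, are inverted. In particular, in type $A$ it is an isomorphism over $\BZ[v^{\pm1}]$.

(c) Let $k$ be a field, made into an $R$-algebra by $v\mapsto\eps\in k^\times$. If the order of $\eps^2$ lies in $\sB$, then $\fU^\ul_\mu\otimes_Rk\to\CA^v\otimes_Rk$ has a nonzero kernel for some $\ul,\mu$.
\end{Thm}

When $\eps^4\neq1$, the result can be stated without any integral form. Let $\CU^\ul_\mu(\eps)$ be the $k$-algebra given by the generators and relations of $\CU^\ul_\mu$ listed in Section~\ref{gens}, with $v$ replaced by $\eps$.

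\begin{Thm}\label{pres}
Suppose that $\eps^4\ne1$. Then $\CU^\ul_\mu(\eps)\simeq\fU^\ul_\mu\otimes_Rk$. Hence $\CU^\ul_\mu(\eps)\to\CA^v\otimes_Rk$ is always surjective, and it is bijective for all $\ul,\mu$ if and only if the order of $\eps^2$ is not in $\sB$.
\end{Thm}

The order may be infinite, and the case $k=\BC(v)$, $\eps=v$ is the conjecture of \cite[\S8.3]{FT}. We do not treat non-simply-laced $\fg$, and for orders in $\sB$ we do not write down all the missing relations.

\subsection{Outline of the paper}\

\noindent$\bullet$ In Sections~\ref{coul} and~\ref{sqa}, we recall the two algebras and define the integral form.

\smallskip\noindent$\bullet$ In Section~\ref{min}, we express minuscule monopole operators as divided commutators. For $\mathfrak{sl}_2$, such formulas appear in \cite[\S9]{FT}. Several surjectivity theorems are already known: for Yangians \cite{BFN2,W}, for integral forms in type $A$ \cite{CW,FT2}, and for specialized parameters \cite{VV}. The closest to Theorem~\ref{main}(a) is that of Jindal and Negu\c t \cite{JN}. For a general quiver, they map a double shuffle algebra onto the Coulomb branch, taking all minuscule elements as generators. Muthiah and Weekes \cite{MW} study the analogous half-algebra in cohomology. The filtration by multipartitions that we use comes from \cite{BFN1} and is central to \cite{JN,MW}.

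\smallskip\noindent$\bullet$ In Section~\ref{ker}, we show that injectivity for all $\ul,\mu$ is governed by the vanishing of certain commutative rings attached to the fundamental coweights.

\smallskip\noindent$\bullet$ In Section~\ref{pat}, we find when these rings vanish. Their points are dominant monomials in the sense of $q$-characters at roots of unity \cite{FM,N}. As in the theory of graded quiver varieties \cite{N}, we produce such monomials from modules over a preprojective algebra. At $v=1$, injectivity is a multiplicative analogue of the reducedness conjecture of \cite{KWWY}. Our answer there is consistent with the proof of that conjecture in type $A$ \cite{KMWY} and with the counterexamples of Besson, Hong and Yu \cite{BHY1,BHY2}.

\smallskip\noindent$\bullet$ In Appendix~\ref{app}, we show that the Drinfeld relations create no torsion once $q^2-1$ is inverted, and deduce Theorem~\ref{pres}.

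\section{$K$-theoretic Coulomb branch}\label{coul}

\subsection{Notation}
Fix an orientation of the Dynkin diagram. Its vertex set is $I$, and $j-i$ means that $j$ is adjacent to $i$. We identify roots with coroots, and $\bn\in\BN^I$ with $\sum n_i\alpha_i$. Put $|\bn|=\sum n_i$. Write $\ul=(\omega_{i_1},\dots,\omega_{i_N})$ and $\ba=\lambda-\mu$. A subscript $k$ or $K$ denotes extension of scalars from $R$. The expansion of a rational function $\gamma(z)$ in $z^{\mp1}$ is $\gamma(z)^\pm$, and $\CT$ is the constant term.

In any $\BQ(v)$-algebra, put
\[
\{x,y\}=(xy-yx)/(q-1).
\]
This bracket satisfies the Jacobi and Leibniz identities. An $R$-subalgebra closed under it will be called \emph{Poisson}. A two-sided ideal $\fJ$ of a Poisson subalgebra $\fB$ is \emph{Poisson} if $\{\fB,\fJ\}\subset\fJ$. Both conditions are vacuous after inverting $q-1$.

\subsection{Difference operators}
Let $\Sigma=\{(i,r):i\in I,\ 1\le r\le a_i\}$. We call $i=i(s)$ the \emph{color} of $s=(i,r)$. For $s,t\in\Sigma$, write $s\parallel t$ if they are distinct and have the same color, and $s\to t$ if $i(s)\to i(t)$. The group $\fS=\prod_i\fS_{a_i}$ acts on $\Sigma$.

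Let $\CD$ be the algebra of finite sums $\sum_{\nu\in\BZ^\Sigma}X_\nu D^\nu$, where $D_s\sw_t=q^{\delta_{st}}\sw_tD_s$. The coefficients $X_\nu$ lie in the localization of $R[\sz_1^{\pm1},\dots,\sz_N^{\pm1}][\sw_s^{\pm1}]$ at all $\sw_s-q^m\sw_t$ with $s\parallel t$. Let $\Lambda_\nu$ be the ring of Laurent polynomials over $R$ in the $\sz$'s and $\sw$'s that are invariant under the stabilizer of $\nu$ in $\fS$. Define
\[
Z_i(z)=\prod_{p:\,i_p=i}(1-v\sz_p/z),\qquad W_i(z)=\prod_{i(s)=i}(1-\sw_s/z),
\]
\[
\Omega_\nu=\prod_s\prod_{0\le m<-\nu_s}Z_{i(s)}(q^{-m}\sw_s)\cdot
\frac{\prod_{s\to t}\prod_{0\le m<\nu_s-\nu_t}(1-v^{-1}q^{-m}\sw_t/\sw_s)}
{\prod_{s\parallel t}\prod_{0\le m<\nu_s-\nu_t}(1-q^{-m}\sw_t/\sw_s)}.
\]
If $\nu_s\nu'_s\ge0$ and $(\nu_s-\nu_t)(\nu'_s-\nu'_t)\ge0$ for all $s,t$, then
\begin{equation}\label{mult}
\Omega_\nu D^\nu\cdot\Omega_{\nu'}D^{\nu'}=\Omega_{\nu+\nu'}D^{\nu+\nu'}.
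\end{equation}
The \emph{size} of $\nu$ is $(\sum|\nu_s|,\sum\nu_s^2)\in\BN^2$. We order sizes lexicographically, and filter $\CD$ by the largest size of a $\nu$ with $X_\nu\ne0$.

\subsection{Leading terms}
Let $\CA$ be the equivariant $K$-group, with integer coefficients, of the space of triples of the quiver gauge theory \cite[\S8.1]{FT}. We use the double cover of the loop rotation group, so that $\CA$ is an $R$-algebra. The extended Coulomb branch $\CA^v$ is obtained by adjoining the elements $\prod_r\sw_{i,r}^{1/2}$. It is free over $\CA$ on their squarefree products. We need the following standard description.

\begin{Prop}\label{bfn}
Localization to the torus embeds $\CA$ into $\CD^\fS$. Taking $X_\nu/\Omega_\nu$ identifies $\gr_\sigma\CA$ with $\bigoplus\Lambda_\nu$, where $\nu$ runs over representatives of the $\fS$-orbits of size $\sigma$.
\end{Prop}

This is the $K$-theoretic form of \cite[\S6]{BFN1}; see also \cite[\S4]{FT2} and \cite{JN}. Indeed, size is strictly increasing for the dominance order. The stratum labeled by $\nu$ is an affine bundle over a partial flag variety and has $K$-group $\Lambda_\nu$. Its ratio of Euler classes is $\Omega_\nu$, up to a unit. The denominators allowed in $\CD$ suffice because $\CA$ is generated by dressed minuscule monopole operators.

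The rings $\Lambda_\nu$ are $R$-free, and $\Omega_\nu$ remains a non-zero-divisor after any base change. Therefore
\begin{equation}\label{basechange}
\CA_K\to\CD_K\text{ is injective for every commutative $R$-algebra }K.
\end{equation}
Taking $K=R/(q-1)$, we see that $\CA$ is Poisson.

\section{Shifted quantum affine algebras and their integral forms}\label{sqa}

\subsection{Generators and relations}\label{gens}
We consider the algebra $\CU^{\rm ad}=\CU^{\rm ad}_{0,\mu}[\sz_1^{\pm1},\dots,\sz_N^{\pm1}]$ of \cite{FT} over $\BQ(v)$, with the Cartan generators of \cite[\S7.2, Appendix~B]{FT}. Over the central variables $\sz_p^{\pm1}$, it is generated by the coefficients of
\[
e_i(z)=\sum_{r\in\BZ}e_{i,r}z^{-r},\qquad f_i(z)=\sum_{r\in\BZ}f_{i,r}z^{-r},\qquad A_i^\pm(z)=\sum_{r\ge0}A^\pm_{i,\pm r}z^{\mp r},
\]
and by $\phi_i^\pm=(A^\pm_{i,0})^{-1}$. Write $\phi_i=\phi_i^+$ and put
\[
\bW_i^+(z)=\phi_iA_i^+(z),\quad \bW_i^-(z)=\phi_i(vz)^{-a_i}A_i^-(z),\quad
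\Psi_i^\pm(z)=\frac{Z_i(z)\prod_{j-i}\bW_j^\pm(v^{-1}z)}{\bW_i^\pm(z)\bW_i^\pm(q^{-1}z)}.
\]
The relations are as follows.

\smallskip\noindent(R1) The series $A_i^\pm$ commute with each other and with $e_j,f_j$ for $j\ne i$. Moreover,
\begin{align*}
(vz-v^{-1}w)A_i^\pm(z)e_i(w)&=(z-w)e_i(w)A_i^\pm(z),\\
(z-w)A_i^\pm(z)f_i(w)&=(vz-v^{-1}w)f_i(w)A_i^\pm(z).
\end{align*}

\noindent(R2) $(v-v^{-1})[e_i(z),f_j(w)]=\delta_{ij}\,\delta(z/w)\,\phi_i^2\prod_{l-i}\phi_l^{-1}\cdot(\Psi_i^+(z)-\Psi_i^-(z))$.

\smallskip\noindent(R3) The series $f_i,f_j$ commute if $i\neq j$ are not adjacent. For every $i$, and every $j-i$,
\begin{gather*}
\Sym\,(qx_1-x_2)f_i(x_1)f_i(x_2)=0,\qquad (v^{-1}x-y)f_i(x)f_j(y)=(x-v^{-1}y)f_j(y)f_i(x),\\
\Sym\big(f_i(x_1)f_i(x_2)f_j(y)-(v+v^{-1})f_i(x_1)f_j(y)f_i(x_2)+f_j(y)f_i(x_1)f_i(x_2)\big)=0.
\end{gather*}

\noindent(R4) The $e_i$ satisfy (R3) with the order of multiplication reversed.

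\smallskip Here $\Sym G=0$ means that $\CT(gG)=0$ for every Laurent polynomial $g$ symmetric in $x_1,x_2$. This is the usual meaning whenever $2$ is invertible. The truncation relations of \cite[\S8.3]{FT}, which define $\CU^\ul_\mu$, are equivalent to
\begin{equation}\label{trunc}
\bW_i^+(z)=\bW_i^-(z),\qquad \phi_i^+\phi_i^-=(-v)^{-a_i}.
\end{equation}

\subsection{The integral form}
We rescale the currents so that no square roots appear in their images:
\[
E_i(y)=(v-v^{-1})\phi_i^{-2}\prod_{j\to i}\phi_j\cdot e_i(qy),\qquad F_i(y)=(1-q)\prod_{i\to j}\phi_j\cdot f_i(qy).
\]
For $g\in R[y^{\pm1}]$, put $F_i[g]=\CT(g(y)F_i(y))$, and similarly for $E_i[g]$. For $i\ne j$, the currents $E_i$ and $F_j$ commute up to a power of $q$, while
\begin{equation}\label{EF}
E_i(x)F_i(y)-qF_i(y)E_i(x)=(1-q)\,\delta(x/y)\big(\Psi_i^+(qx)-\Psi_i^-(qx)\big).
\end{equation}

The coefficient of $z^{-a_i}$ in $\bW_i^-$ is $\varpi_i=v^{-a_i}\phi_i^+/\phi_i^-$. Let $\fU^0$ be the $R$-algebra generated by the $\sz_p^{\pm1}$, the $\varpi_i^{\pm1}$ and the coefficients of all $\bW_i^\pm$. Apart from the constant terms $1$ of the $\bW_i^+$, these coefficients are algebraically independent. Let $U^0=\fU^0\otimes\BQ(v)$. Let $U^E$ and $U^F$ be the $\BQ(v)$-algebras generated by the $E_i[g]$ and by the $F_i[g]$. By \cite[Proposition~5.1]{FT}, they do not depend on $\ul,\mu$, the product $U=U^E\otimes U^0\otimes U^F$ is a subalgebra, and $\CU^{\rm ad}=\bigoplus_{m\in\BZ^I}U\phi^m$.

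\begin{Def}\label{def}
Let $\fU\subset U$ be the smallest Poisson subalgebra containing $\fU^0$ and all $E_i[g]$, $F_i[g]$. Let $\fI\subset\fU$ be the smallest Poisson ideal containing the coefficients of all $\bW_i^+-\bW_i^-$. The algebra $\fU^\ul_\mu$ is the quotient of $\bigoplus_m\fU\phi^m$ by the ideal generated by $\fI$ and the central elements $\phi_i^+\phi_i^--(-v)^{-a_i}$.
\end{Def}

We write $\Phi$ for the homomorphism of \cite[\S\S7.1, 8.2]{FT} restricted to $U$. It sends $\bW_i^\pm(z)$ to $W_i(z)$, and
\begin{equation}\label{Phi}
\begin{split}
\Phi(F_i[g])&=\sum_{i(s)=i}g(\sw_s)\frac{\prod_{s\to t}(1-v^{-1}\sw_t/\sw_s)}{\prod_{t\parallel s}(1-\sw_t/\sw_s)}D_s,\\
\Phi(E_i[g])&=\sum_{i(s)=i}g(q^{-1}\sw_s)\frac{\prod_{t\to s}(1-v\sw_t/\sw_s)}{\prod_{t\parallel s}(1-\sw_t/\sw_s)}Z_i(\sw_s)D_s^{-1}.
\end{split}
\end{equation}
These operators lie in $\CA$, which is Poisson. So $\Phi$ induces a map $\fU/\fI\to\CA$. The algebra $\fU^\ul_\mu$ is free over $\fU/\fI$ on the squarefree products of the $\phi_i$, and $\overline\Phi(\phi_i)=\prod_r\sw_{i,r}^{1/2}$. Therefore \emph{it suffices to prove Theorem~\ref{main} for the map $\fU/\fI\to\CA$}.

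\subsection{Symmetric functions}
Let $U^F_\bn$ be the span of the monomials with $n_i$ letters of color $i$. Let $\Gamma_\bn$ be the ring of Laurent polynomials over $R$ in variables $y_{i,1},\dots,y_{i,n_i}$, symmetric in each color. It acts on $U^F_\bn$ by
\[
g\star\big(F_{j_1}(y_1)\cdots F_{j_n}(y_n)\big)=g(y_1,\dots,y_n)F_{j_1}(y_1)\cdots F_{j_n}(y_n),
\]
since this rule preserves (R3). It acts on $U^E_\bn$ in the same way. If $g=\sum g'\otimes g''$ after splitting the variables into two groups, then
\begin{equation}\label{copr}
g\star(XX')=\sum(g'\star X)(g''\star X'),\qquad g\star(X'X)=\sum(g''\star X')(g'\star X).
\end{equation}
In each degree, put $P_i(z)=\prod_r(1-y_{i,r}/z)$. For $X\in U^F$ and $Y\in U^E$, relation (R1) gives
\begin{equation}\label{WX}
X\bW_i^\pm(z)=\bW_i^\pm(z)\Big(\tfrac{P_i(q^{-1}z)}{P_i(z)}\star X\Big)^\pm,\qquad
\bW_i^\pm(z)Y=\Big(\tfrac{P_i(q^{-1}z)}{P_i(z)}\star Y\Big)^\pm\bW_i^\pm(z).
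\end{equation}

We regard a multipartition $\nu$ of $\bn$ as an element of $\BN^\Sigma$, for any sufficiently large $\ba$. Let $\Gamma_\nu$ be the ring of Laurent polynomials over $R$ in the variables $y_s$ with $\nu_s>0$, invariant under the stabilizer of $\nu$. For the multipartition $(1^\bn)$ with all parts $1$, this ring is $\Gamma_\bn$.

\begin{Lem}\label{local}
For $X\in U^F_\bn$, write $\Phi(X)=\sum_\nu c_\nu(X)\Omega_\nu D^\nu$.

(a) The coefficient $c_\nu(X)$ is a rational function of the variables $y_s=\sw_s$ with $\nu_s>0$ only. It does not depend on $\ul$ or $\ba$.

(b) We have $c_\nu(g\star X)=g(\{q^my_s\}_{0\le m<\nu_s})\,c_\nu(X)$.

(c) If $c_{(1^\bn)}(X)=0$, then $X=0$.
\end{Lem}

\begin{proof}
Multiply out the operators \eqref{Phi}. A variable $\sw_t$ with $\nu_t=0$ enters each term through the same factors as it enters $\Omega_\nu$. This gives (a), and (b) is read off from the same expansion. Up to a nonzero factor depending only on $\bn$, the function $c_{(1^\bn)}(X)$ is the image of $X$ in the shuffle algebra; see \cite{T} and \eqref{shuffle} below. The map from the algebra with relations (R3) to the shuffle algebra is injective over $\BQ(v)$, by the theorem of Negu\c t and Tsymbaliuk \cite{NT}. This gives (c).
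\end{proof}

\begin{Rem}\label{mirror}
Reverse the arrows and replace $v$, $D_s$, $g(y)$ by $v^{-1}$, $Z_{i(s)}(\sw_s)D_s^{-1}$, $g(q^{-1}y)$. This turns the first line of \eqref{Phi} into the second. Hence each statement about $U^F$ below has a counterpart for $U^E$. For $Y\in U^E$, we write $c_\nu(Y)$ in the variables $y_s=q^{-\nu_s}\sw_s$. The coefficient of $D^{-\nu}$ in $\Phi(Y)$ is then $c_\nu(Y)\Omega_{-\nu}$ times a fixed unit of $\Lambda_\nu$.
\end{Rem}

\section{Minuscule elements}\label{min}

Let $\fU^F$ be the smallest Poisson subalgebra containing all $F_i[g]$, and define $\fU^E$ likewise. By \eqref{copr}, both are stable under $\star$. For $g\in\Gamma_\bn$, let $F_\bn[g]\in U^F_\bn$ denote an element with $c_{(1^\bn)}=g$ and with $c_\nu=0$ for all other multipartitions $\nu$. It is unique by Lemma~\ref{local}(c). We shall see that it exists.

\subsection{The rings $C_{i,\bn}$}\label{rings}
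Let $i\in I$ and $\bn\in\BN^I$. Consider the theory with $\ba=\bn$ and $\ul=(\omega_i)$. Put $z=v\sz_1$, so that $\Lambda_0=\Gamma_\bn[z^{\pm1}]$. We also allow $i=\emptyset$. In that case $\ul$ is empty, $z$ is absent, $\omega_\emptyset=0$ and $P_\emptyset=W_\emptyset=1$.

Let $J_{i,\bn}\subset\Lambda_0$ be the ideal generated by the coefficients of the series $\Phi(\Psi_j^+-\Psi_j^-)$, $j\in I$. Put $C_{i,\bn}=\Lambda_0/J_{i,\bn}$.

Let $k$ be an algebraically closed field, with $v\mapsto\eps$. A $k$-point of $C_{i,\bn}$ is a point at which all the rational functions $\Phi(\Psi_j)$ become Laurent polynomials. After rescaling, we may assume $\sz_1=1$. Let $d_j(x)$ be the multiplicity of $x\in k^\times$ among the $\sw_{j,r}$. Comparing the orders of the numerator and the denominator at $\eps x$, we obtain the condition
\begin{equation}\label{dom}
d_j(\eps x)+d_j(\eps^{-1}x)\le\delta_{ij}\delta_{x,1}+\sum_{l-j}d_l(x)\qquad(j\in I,\ x\in k^\times).
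\end{equation}
Summing over $x$ shows that $\omega_i-\bn$ is dominant. The Cartan matrix is positive definite, so
\begin{equation}\label{unframed}
C_{\emptyset,\bn}=0\quad\text{for }\bn\ne0.
\end{equation}

\subsection{A commutator identity}
Let $\CM_i=U^F[z^{\pm1}]$, and $\CM_\emptyset=U^F$. We make $\CM_i$ a $U^F$-bimodule by
\[
X\cdot\xi\cdot X'=(P_i(q^{-1}z)\star X)\,\xi\,(P_i(z)\star X'),
\]
and put $\{X,\xi\}=(X\cdot\xi-\xi\cdot X)/(q-1)$. In the theory of Section~\ref{rings}, put $\sD=\prod_sD_s$ and
\[
\Theta(\xi)=W_i(z)\,\Phi(P_i(z)^{-1}\star\xi)\,\sD^{-1}\qquad(\xi\in\CM_i).
\]
Here $P_i(z)^{-1}$ acts on each coefficient by the rule of Lemma~\ref{local}(b). By \eqref{WX},
\begin{equation}\label{Theta}
\Theta(X\cdot\xi\cdot X')=\Phi(X)\,\Theta(\xi)\,\sD\Phi(X')\sD^{-1}.
\end{equation}
Conjugation by $\sD$ multiplies $\Phi(F_j[y^r])$ by $q^r$. All multipartitions of $\bn$ occur when $\ba=\bn$. So an element $\eta$ of degree $\bn$ satisfies $\Theta(\eta)=g\in\Lambda_0$ if and only if $\eta=F_\bn[g]$.

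The next proposition drives both surjectivity and injectivity.

\begin{Prop}\label{key}
Suppose that all the elements $F_{\bn-\alpha_j}[g']$ exist. Then for $g\in J_{i,\bn}$ the element $F_\bn[g]\in\CM_i$ exists. It is a sum of elements $X\cdot\xi$ and $\{X,\xi\}$, where $X=F_j[g'']$ and $\xi=F_{\bn-\alpha_j}[g']$ with $g'\in\Gamma_{\bn-\alpha_j}[z^{\pm1}]$.
\end{Prop}

\begin{proof}
If $n_j=0$, then $\Phi(\Psi_j^+-\Psi_j^-)=0$. Let $n_j>0$. By definition,
\[
\Theta(F_{\bn-\alpha_j}[g'])=\sum_{i(s)=j}g'(\{\sw_t\}_{t\ne s})\,(1-\sw_s/z)^{\delta_{ij}}\,
\frac{\prod_{t\to s}(1-v^{-1}\sw_s/\sw_t)}{\prod_{t\parallel s}(1-\sw_s/\sw_t)}\,D_s^{-1}.
\]
Compare this with \eqref{Phi}, using $1-x=-x(1-x^{-1})$ and $Z_j(\sw_s)=(1-z/\sw_s)^{\delta_{ij}}$. Take for $g'$ a suitable multiple of $z^{\delta_{ij}}\prod_{t\to s}\sw_t\prod_{t\parallel s}\sw_t^{-1}$ by a unit of $R$. Then $\xi=F_{\bn-\alpha_j}[g']$ satisfies $\Theta(\xi)=\Phi(E_j[y^m])$ for some $m\in\BZ$.

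For $X=F_j[y^r]$, consider
\[
\eta=\frac{q^{-r}\xi\cdot X-qX\cdot\xi}{1-q}=q^{-r}\{X,\xi\}+\frac{q-q^{-r}}{q-1}\,X\cdot\xi .
\]
By \eqref{Theta} and \eqref{EF}, we have $\Theta(\eta)=\CT\big(x^{m+r}\Phi(\Psi_j^+(qx)-\Psi_j^-(qx))\big)$. As $j$ and $r$ vary, this proves the claim for the generators of $J_{i,\bn}$. To pass to their multiples, apply $\star$ and use \eqref{copr}.
\end{proof}

\subsection{Structure of the integral form}
Filter $\fU^F$ by the largest size of a $\nu$ with $c_\nu\ne0$.

\begin{Prop}\label{half}
(a) For all $g\in\Gamma_\bn$, the element $F_\bn[g]$ exists and lies in $\fU^F$.

(b) The maps $c_\nu$ identify $\gr\fU^F$ with $\bigoplus_\nu\Gamma_\nu$, where $\nu$ runs over all multipartitions. If $\bn_1\ge\bn_2\ge\cdots$ are the column lengths of $\nu$, then $\Gamma_\nu$ is spanned by the symbols of the products $F_{\bn_1}[g_1]F_{\bn_2}[g_2]\cdots$. It is also spanned by the symbols of the products in the opposite order.

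(c) The module $\fU^F_\bn$ is free over $R$ and finitely generated over $\Gamma_\bn$.
\end{Prop}

\begin{proof}
Part (a) is clear for $|\bn|\le1$. In general it follows by induction from \eqref{unframed} and Proposition~\ref{key} with $i=\emptyset$.

Since $\Phi(\fU^F)\subset\CA$, Proposition~\ref{bfn} and Lemma~\ref{local} embed $\gr\fU^F$ into $\bigoplus\Gamma_\nu$. The terms of $\Phi(F_{\bn_1}[g_1]F_{\bn_2}[g_2]\cdots)$ are indexed by subsets $S_m\subset\Sigma$ with $\bn_m$ elements. The second component of the size of a term is $\sum_{m,m'}|S_m\cap S_{m'}|$. It is largest exactly when the subsets are nested. By \eqref{mult}, the symbol is therefore
\[
\prod_mg_m(\{q^{m-1}y_s\}_{\nu_s\ge m})\in\Gamma_\nu.
\]
These products span $\Gamma_\nu$, because the symmetric Laurent polynomials in the variables of $S_m$ and in those of $S_{m+1}$ generate those of $S_m\setminus S_{m+1}$. For the opposite order, replace $q^{m-1}y_s$ by $q^{\nu_s-m}y_s$. This proves (b). Part (c) follows, since each $\Gamma_\nu$ has both properties.
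\end{proof}

Put $\fB=\fU^0\otimes\fU^F$. The fraction in \eqref{WX} is $1$ modulo $q-1$, so $\fB$ is a Poisson subalgebra. A subscript $+$ denotes the sum of the components of nonzero degree.

\begin{Prop}\label{triang}
(a) We have $\fU=\fU^E\otimes\fU^0\otimes\fU^F$.

(b) Let $\fJ\subset\fB$ be a Poisson ideal containing the coefficients of all $\Psi_j^+-\Psi_j^-$. Then $\fT=\fU^E_+\fB\oplus\fJ$ is a Poisson ideal of $\fU$.
\end{Prop}

\begin{proof}
Part (a) follows from (b) with $\fJ=\fB$. To prove (b), let $\CE$ be the span of the $E_j[g]$. Consider the right $\fB$-module $\fT_1=\CE\fB+\fJ$. If $b\in\fB$ satisfies $\{b,\CE\}\subset\fT_1$, then $\{b,\cdot\}$ preserves $\fT_1$, and so does left multiplication by $b$. By the Jacobi and Leibniz identities, such $b$ form a Poisson subalgebra. It contains the generators of $\fB$, by \eqref{EF} and \eqref{WX}. Hence $\{\CE,\fB\}\subset\fT$.

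Next, $\fT$ is a $(\fU^E,\fB)$-bimodule. If $Y\in\fU^E$ satisfies $\{Y,\fB\}\subset\fT$, then $\{Y,\cdot\}$ preserves $\fT$, and so does right multiplication by $Y$. Such $Y$ again form a Poisson subalgebra, so $\{\fU^E,\fB\}\subset\fT$.

Thus $\fT$ is stable under brackets with $\fU^E$ and $\fB$, and under multiplication by them on both sides. The elements of $U$ with these properties form a Poisson subalgebra, which must contain $\fU$.
\end{proof}

\section{The image and the kernel}\label{ker}

In this section we reduce Theorem~\ref{main} to a question about the rings $C_{i,\bn}$.

\begin{Thm}\label{crit}
(a) The map $\Phi\colon\fU\to\CA$ is surjective.

(b) Let $K$ be a localization of $R$ with $(C_{i,\bn})_K=0$ for all $i\in I$ and $\bn\ne0$. Then $(\fU/\fI)_K\to\CA_K$ is bijective for all $\ul,\mu$.

(c) Let $k$ be a field over $R$ such that $(\fU/\fI)_k\to\CA_k$ is bijective for all $\ul,\mu$. Then $(C_{i,\bn})_k=0$ for all $i\in I$ and $\bn\ne0$.
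\end{Thm}

\subsection{Proof of Theorem~\ref{crit}(a)}\label{grmap}
Filter $\fU=\fU^E\otimes\fU^0\otimes\fU^F$ by adding the sizes of the outer factors. Then $\gr\fU$ is the direct sum of the commutative rings
\[
G_{\nu',\nu}=\Gamma_{\nu'}\otimes\fU^0\otimes\Gamma_\nu .
\]
For $\kappa,\kappa'\in\BN^\Sigma$, the size of $\kappa-\kappa'$ is at most the sum of their sizes. Equality holds exactly when their supports are disjoint. Hence $\Phi$ is filtered, and $\gr\Phi$ vanishes on $G_{\nu',\nu}$ unless $\nu'$ and $\nu$ can be placed in $\Sigma$ with disjoint supports.

Suppose they are so placed. By \eqref{mult} and Remark~\ref{mirror}, the restriction of $\gr\Phi$ is a unit times the ring homomorphism
\[
G_{\nu',\nu}\to\Lambda_{\nu-\nu'},\qquad y_s\mapsto q^{-\nu'_s}\sw_s,\qquad \bW_i^\pm(z)\mapsto\prod_{i(s)=i}(1-q^{-\nu'_s}\sw_s/z).
\]
For any $\nu',\nu$, let $Q_i(z)=\prod(1-y_s/z)$, taken over the $b_i$ variables of color $i$ in $\Gamma_{\nu'}$ and $\Gamma_\nu$. Put
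\[
T_i(z)=(Q_i(z)^{-1})^+\,\bW_i^+(z)-(Q_i(z)^{-1})^-\,\bW_i^-(z).
\]
The coefficients of these two series may replace those of $\bW_i^\pm$ as free generators of $G_{\nu',\nu}$. The first series lies in $1+z^{-1}G_{\nu',\nu}[[z^{-1}]]$. The second lies in $z^{b_i-a_i}G_{\nu',\nu}[[z]]$ and has an invertible first coefficient. If $b_i>a_i$, equating them gives the zero ring. Otherwise it reduces their coefficients to the symmetric Laurent polynomials in $a_i-b_i$ variables.

Consequently the displayed homomorphism is onto, and in all cases
\begin{equation}\label{grker}
\ker(\gr\Phi|_{G_{\nu',\nu}})\text{ is the ideal generated by the coefficients of the }T_i(z).
\end{equation}
Each $\fS$-orbit in $\BZ^\Sigma$ arises from exactly one pair $(\nu',\nu)$. So $\gr\Phi$ is surjective, and its kernel is the direct sum of the ideals \eqref{grker}. Sizes are well-ordered, so $\Phi$ is surjective. \qed

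\subsection{Proof of Theorem~\ref{crit}(b)}
Let $\fM_i\subset\CM_i$ be the smallest $\fU^F$-subbimodule that contains $R[z^{\pm1}]$ and is stable under brackets with $\fU^F$. It lies in $\fU^F[z^{\pm1}]$, and it is stable under $\star$ by \eqref{copr}. Its counterpart $\fM'_i\subset\fU^E[z^{\pm1}]$ under Remark~\ref{mirror} uses the bimodule structure
\[
Y\cdot\xi'\cdot Y'=(P_i(z)\star Y)\,\xi'\,(P_i(q^{-1}z)\star Y').
\]
Condition \eqref{dom} does not involve the orientation, and it is symmetric in $\eps^{\pm1}$. So our hypothesis, Proposition~\ref{key} and induction on the degree give
\begin{equation}\label{inM}
F_\bn[g]\in(\fM_i)_K\quad\text{and}\quad E_\bn[g]\in(\fM'_i)_K\qquad\text{for all }\bn\text{ and }g\in\Gamma_\bn[z^{\pm1}].
\end{equation}

For $\xi'\in U^E_\bm[z^{\pm1}]$ and $\xi\in U^F_\bn[z^{\pm1}]$, define
\[
\rho_i(\xi',\xi)=\sum_\pm\pm\CT\Big((P_i(z)^{-1}\star\xi')^\pm\ \bW_i^\pm(z)\ (P_i(z)^{-1}\star\xi)^\pm\Big).
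\]
We say that elements of $U^E_\bm U^0U^F_\bn$ have \emph{length} $|\bm|+|\bn|$. This is the first component of their size. Modulo terms of smaller length, the $E$'s and $F$'s commute up to powers of $q$. Thus \eqref{WX} gives, for homogeneous $X,X'\in U^F$ and $Y,Y'\in U^E$,
\[
X\rho_i(\xi',\xi)X'\equiv q^{c}\rho_i(\xi',X\cdot\xi\cdot X'),\qquad
Y\rho_i(\xi',\xi)Y'\equiv q^{c'}\rho_i(Y\cdot\xi'\cdot Y',\xi),
\]
with integers $c,c'$. It follows that $\rho_i(\xi',\{X,\xi\})$ is congruent to an $R$-linear combination of $\{X,\rho_i(\xi',\xi)\}$ and $X\rho_i(\xi',\xi)$. The same holds for brackets with $Y$. The elements $\rho_i(1,z^r)$ are the generators of $\fI$. By induction on the construction of $\fM'_i$ and $\fM_i$, we conclude:
\begin{equation}\label{inI}
\rho_i(\xi',\xi)\in\fI+(\text{elements of $\fU$ of smaller length})\qquad(\xi'\in\fM'_i,\ \xi\in\fM_i).
\end{equation}

Now let $\bm_1\ge\bm_2\ge\cdots$ and $\bn_1\ge\bn_2\ge\cdots$ be the column lengths of $\nu'$ and $\nu$. By \eqref{inM} and \eqref{inI}, the symbol of
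\[
\cdots E_{\bm_2}[g'_2]\ \rho_i\big(E_{\bm_1}[g'_1],\,z^rF_{\bn_1}[g_1]\big)\ F_{\bn_2}[g_2]\cdots
\]
lies in $\gr\fI_K$. This symbol is $g'g\,\CT(z^rT_i(z))$, where $g'\in\Gamma_{\nu'}$ and $g\in\Gamma_\nu$ are the symbols of the two products in Proposition~\ref{half}(b). Such $g'$ and $g$ span $\Gamma_{\nu'}$ and $\Gamma_\nu$.

By \eqref{WX}, left multiplication by an element of $\fU^0$ acts on $G_{\nu',\nu}$ as multiplication by some element of that ring. The elements so obtained generate $G_{\nu',\nu}$ over $\Gamma_{\nu'}\otimes\Gamma_\nu$. Hence $\gr\fI_K$ contains all the ideals \eqref{grker}. Induction on the size gives $\ker\Phi_K=\fI_K$. \qed

\subsection{Proof of Theorem~\ref{crit}(c)}
We may assume that $k$ is algebraically closed. Fix $i\in I$ and $\bn\ne0$. Put $M=(\fU^F_\bn)_k$, and let $\overline\fM\subset M[z^{\pm1}]$ be the $k$-span of the image of the degree $\bn$ part of $\fM_i$. In the first two steps we show that
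\begin{equation}\label{goal}
F_\bn[1]\in\overline\fM.
\end{equation}

\smallskip\noindent\emph{Step 1: an upper bound for $\fI$.}
Write $\rho_j(\xi)=\rho_j(1,\xi)$. Then $X\rho_j(\xi)X'=\rho_j(X\cdot\xi\cdot X')$ exactly. Next put
\[
S_j(z)=P_j(q^{-2}z)\prod_{l-j}P_l(v^{-1}z),\qquad S'_j(z)=P_j(z)\prod_{l-j}P_l(v^{-3}z),
\]
and $\tau_j(\xi)=\sum_\pm\pm\CT\big(\Psi_j^\pm(z)(S_j(z)^{-1}\star\xi)^\pm\big)$. By \eqref{WX},
\[
X\tau_j(\xi)X'=\tau_j\big((S'_j\star X)\,\xi\,(S_j\star X')\big),
\]
and $S'_j\equiv S_j$ modulo $q-1$. So $\rho_j(\fM_j)$ and $\tau_j(\fU^F[z^{\pm1}])$ are stable under products and brackets with $\fU^F$. They are also stable under $\star$. By \eqref{WX},
\[
\fJ=\sum_j\fU^0\rho_j(\fM_j)+\sum_j\fU^0\tau_j(\fU^F[z^{\pm1}])
\]
is therefore a Poisson ideal of $\fB$. Proposition~\ref{triang}(b) gives $\fI\subset\fU^E_+\fB\oplus\fJ$.

On the other hand, $\Phi(\rho_i(F_\bn[1]))=0$, because in each term $P_i(z)$ becomes a divisor of $W_i(z)$. By hypothesis, the image of $\rho_i(F_\bn[1])$ in $\fB_k$ thus lies in the image of $\fJ_k$, for all $\ul,\mu$.

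\smallskip\noindent\emph{Step 2: the choice of $\ul$ and $\mu$.}
Let $\mathfrak a\subset(\Gamma_\bn)_k$ be an ideal of finite codimension, with quotient $\overline\Gamma$. If $L$ is any finite-dimensional commutative $k$-algebra, each element of $1+z^{-1}L[z^{-1}]$ divides an element of $1+z^{-1}k[z^{-1}]$, namely its norm. So we can choose $p(z)\in1+z^{-1}k[z^{-1}]$, of some degree $a>n_i$, that is divisible over $\overline\Gamma$ by every $P_j(z)$.

Take $a_j=a$ for all $j$, and put $L=k[t_1,\dots,t_{n_i}]/(t_1,\dots,t_{n_i})^2$. Specialize
\[
\bW_j^\pm(z)\mapsto p(z)\quad(j\ne i),\qquad \bW_i^\pm(z)\mapsto p(z)+\sum_{r=1}^{n_i}t_rz^{-r}.
\]
Using norms again, choose $\ul$ and values $\sz_p\in k^\times$ such that each $Z_j(z)$ is divisible over $L\otimes\overline\Gamma$ by the image of $\bW_j(z)\bW_j(q^{-1}z)S_j(z)$. Put $\mu=\lambda-\ba$.

We get a homomorphism $\fU^0\to L$, and hence a map from the degree $\bn$ part of $\fB_k$ to $L\otimes M/\mathfrak aM$. It kills the values of all $\tau_j$, and those of $\rho_j$ for $j\ne i$. It sends $\rho_i(\xi)$ to
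\[
\sum_rt_r\otimes\res(z^{-r}\xi),\qquad\text{where }\ \res(\xi)=\sum_\pm\pm\CT(P_i(z)^{-1}\star\xi)^\pm .
\]
The ring $L$ acts on the span of the $t_r$ by scalars. So Step 1 yields $\xi\in\overline\fM$ such that $\res(z^{-r}(F_\bn[1]-\xi))\in\mathfrak aM$ for $1\le r\le n_i$.

These powers of $z$ span $\overline\Gamma[z^{\pm1}]/(P_i(z))$, so the same holds for all $r\in\BZ$. The two expansions of $P_i(z)^{-1}\star(F_\bn[1]-\xi)$ then agree modulo $\mathfrak a$. In other words, $F_\bn[1]-\xi$ is divisible by $P_i(z)$ modulo $\mathfrak a$.

The multiples of $P_i(z)$ lie in $\overline\fM$, since $z^rP_i(z)\star X=z^r\cdot X$. Hence $M'=M[z^{\pm1}]/\overline\fM$ is finitely generated over $(\Gamma_\bn)_k$, and the class of $F_\bn[1]$ lies in $\mathfrak aM'$ for every $\mathfrak a$. Krull's intersection theorem gives \eqref{goal}.

\smallskip\noindent\emph{Step 3: the theory with $\ba=\bn$ and $\ul=(\omega_i)$.}
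Let $\mathfrak j\subset\fU^0$ be the ideal generated by the coefficients of all $\bW_j^+-\bW_j^-$ and $\Psi_j^+-\Psi_j^-$. By Proposition~\ref{triang}(b),
\[
\fT=\fU^E_+\fB\oplus\fU^0\fU^F_+\oplus\mathfrak j
\]
is a Poisson ideal. It contains $\fI$, and $\fU/\fT=C_{i,\bn}$. By part (a), $\Phi(\fT)$ is a Poisson ideal of $\CA$.

The operator $\Theta(1)=W_i(z)\sD^{-1}$ is a unit of $\Lambda_0$ times $\Phi(E_\bn[1])$, so it lies in $\Phi(\fT)$. By \eqref{Theta}, $\Theta(\fM_i)\subset\Phi(\fT)$. The map $\Theta$ sends $\fU^F[z^{\pm1}]$ to the localization of $\CD$ at the elements $z-q^m\sw_s$, so it can be specialized to $k$. By \eqref{goal} and \eqref{basechange}, $1=\Theta(F_\bn[1])$ lies in the image of $\fT_k$ in $\CA_k$. By hypothesis $\CA_k=(\fU/\fI)_k$. Therefore $(C_{i,\bn})_k=(\fU/\fT)_k=0$. \qed

\section{Dominant patterns}\label{pat}

\subsection{Reduction to a combinatorial problem}
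We number the vertices as in Bourbaki, and let $\sA$ be the adjacency matrix of the Dynkin diagram. Let $\ell$ be a positive integer or $\infty$; in the latter case $\BZ/2\ell$ means $\BZ$. For a finitely supported function $d\colon\BZ/2\ell\to\BZ^I$, put
\[
\partial d(p)=\sA d(p)-d(p-1)-d(p+1).
\]
Let $[j,p]$ be the indicator function of the pair $(j,p)$.

\begin{Def}
An \emph{$\ell$-pattern at $i\in I$} is a nonzero function $d\ge0$ such that $u=[i,0]+\partial d\ge0$, and such that $d_j(p)=0$ whenever $p+\dist(i,j)$ is even.
\end{Def}

\begin{Lem}\label{redpat}
Let $k$ be a field, and let $\eps^2$ have order $\ell$. Then $(C_{i,\bn})_k\ne0$ for some $\bn\ne0$ if and only if there is an $\ell$-pattern at $i$.
\end{Lem}

\begin{proof}
We may assume that $k$ is algebraically closed. Let $O$ be the set of pairs $(j,\eps^p)$ with $p+\dist(i,j)$ odd. Such a pair determines $p$ modulo $2\ell$. Each inequality \eqref{dom} involves either only values of $d$ on $O$, or only values off $O$. The inequality with the term $\delta_{ij}\delta_{x,1}=1$ is of the first kind. So the restriction of a solution to the complement of $O$ solves \eqref{dom} for $i=\emptyset$, and it vanishes by \eqref{unframed}. The nonzero solutions supported on $O$ are precisely the patterns.
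\end{proof}

\begin{Thm}\label{comb}
An $\ell$-pattern exists at some vertex if and only if $\ell\in\sB$.
\end{Thm}

The proof occupies the next two subsections. Define matrices $H_0=1$, $H_1=\sA$ and $H_{m+1}=\sA H_m-H_{m-1}$. Let $\Pi$ be the preprojective algebra of the Dynkin diagram over $\BC$, graded by path length. We use the following known fact \cite{MOV}. For $m\le h-1$, the entry $(H_m)_{jl}$ is the dimension of the space of degree $m$ paths from $l$ to $j$ in $\Pi$. Moreover, $H_{h-1}=0$, and $H_{h-2}$ is the permutation matrix of $-w_0$.

\subsection{Nonexistence for $\ell\notin\sB$}
Let $d$ be a pattern, and put $\bn=\sum_pd(p)$. Then $\omega_i-\bn=\sum_{j,p}u_j(p)\omega_j$ is dominant, so $\omega_i$ is not minuscule. This settles type $A$.

If $d(p)=0$ for some $p\ne0$, then $u(p)\ge0$ forces $d(p\pm1)=0$. If $d(0)=0$, then $u(0)\ge0$ forces $d(1)=0$ or $d(-1)=0$. Since $d$ is nonzero and finitely supported, it follows that
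\begin{equation}\label{full}
\ell<\infty\quad\text{and}\quad d(p)\ne0\ \text{ for all }p.
\end{equation}

Suppose that $2\ell\ge h$. Then $d(p+1)=\sA d(p)-d(p-1)-u(p)$ for $1\le p\le h-1$. Solving this recursion and using $H_{h-1}=0$, we get
\[
d(h)+H_{h-2}\,d(0)+\sum_{p=1}^{h-1}H_{h-1-p}\,u(p)=0.
\]
All the terms are nonnegative. So $d(0)=0$, contrary to \eqref{full}.

It remains to treat $E_6$ with $\ell=4$. Let $\zeta$ generate $\mathbb F_9^\times$, and put $\eta=\zeta+\zeta^{-1}$, so that $\eta^2=-1$. The vector $c=(1,-\eta,\eta,1,\eta,1)$ satisfies $\sA c=\eta c$. Its entries are nonzero squares in $\mathbb F_9$. Pairing $u$ with the function $c_j\zeta^p$ gives
\begin{equation}\label{F9}
\sum_{j,p}u_j(p)c_j\zeta^p=c_i .
\end{equation}
The possibilities for $(i,\omega_i-\bn)$ are
\[
(2,0),\quad(4,0),\qquad(3,\omega_6),\quad(5,\omega_1),\quad(4,\omega_2),\qquad(4,\omega_1+\omega_6).
\]
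In the first two cases, the left side of \eqref{F9} is zero. In the next three, $u=[j,p]$ with $\dist(i,j)$ odd. Then $p$ is odd, and the left side is not a square. In the last case, $\bn=\alpha_2+\alpha_3+2\alpha_4+\alpha_5$, whereas \eqref{full} requires $|\bn|\ge8$.

\subsection{Existence for $\ell\in\sB$}

\begin{Lem}\label{arm}
Let $j_1,\dots,j_m,j_{m+1}=i$ be a path in the Dynkin diagram, where $j_1$ is a leaf and $j_2,\dots,j_m$ have valency two. Let $\ell\ge1$ satisfy $m-1+2\ell\le h-2$ and $(H_{m-1+2\ell})_{j_m,j_1}>0$. Then there is an $\ell$-pattern at $i$.
\end{Lem}

\begin{proof}
Grade the projective $\Pi$-module at $j_1$ so that its generator has degree $1-m$. It contains a nonzero vector at the vertex $j_m$ in degree $2\ell$. Divide by a graded submodule that is maximal among those not containing this vector. The quotient $V$ has a simple top at $(j_1,1-m)$ and a simple socle at $(j_m,2\ell)$.

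Consider the complex
\[
V_j(p-1)\to\bigoplus_{l-j}V_l(p)\to V_j(p+1).
\]
The kernel of the first map lies in the socle, and the cokernel of the second lies in the top. So the graded dimension $d'\colon\BZ\to\BN^I$ of $V$ satisfies
\[
\partial d'\ge-[j_1,-m]-[j_m,2\ell+1].
\]
By the shape of the path, the part of $d'$ in degrees $\le0$ is $d''=\sum_{r=1}^m[j_r,r-m]$. A telescoping sum gives $\partial d''=[i,0]-[j_1,-m]-[j_m,1]$. Hence $d=d'-d''$ is nonzero and nonnegative, and
\[
[i,0]+\partial d\ge[j_m,1]-[j_m,2\ell+1].
\]
Its pushforward to $\BZ/2\ell$ is a pattern.
\end{proof}

In type $D_n$, take $j_r=r$ and $1\le m\le n-3$. We have $(H_{2n-3-m})_{m,1}=1$, so the lemma applies to $\ell=n-1-m$. This covers $2\le\ell\le n-2$.

In type $E$, first take $m=1$ and $j_1=2$. The recursion for $H_m$ gives
\[
\begin{array}{c|l}
&(H_{2\ell})_{2,2}\ \text{ for }\ \ell=0,1,\dots,h/2-1\\\hline
E_6&1,0,1,1,0,1\\
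E_7&1,0,1,1,1,1,1,0,1\\
E_8&1,0,1,1,1,2,1,2,1,2,1,1,1,0,1
\end{array}
\]
This covers all $\ell\ge2$ in $\sB$, except $\ell=h/2-2$ in types $E_7$ and $E_8$. For those, take $m=2$ and $(j_1,j_2)=(1,3)$. Here $H_{h-2}=1$, so $H_{h-3}=\sA$, and the lemma applies.

Finally, a $2$-pattern pushes forward to a $1$-pattern. This proves Theorem~\ref{comb}.

\subsection{Proof of Theorem~\ref{main}}
Part (a) is Theorem~\ref{crit}(a). For (b), let $K$ be obtained from $R$ by inverting $q^\ell-1$ for $\ell\in\sB$. In every field over $K$, the order of $q$ lies outside $\sB$. By Lemma~\ref{redpat} and Theorem~\ref{comb}, the rings $(C_{i,\bn})_K$ with $\bn\ne0$ have no field-valued points, so they vanish. Now apply Theorem~\ref{crit}(b). Part (c) follows from the same lemma and theorem together with Theorem~\ref{crit}(c). \qed

\appendix
\section{Proof of Theorem~\ref{pres}}\label{app}

Let $K=R[(q^2-1)^{-1}]$, and let $U^<$ be the $\BQ(v)$-algebra generated by the $f_{i,r}$.

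\begin{Prop}\label{serre}
The $K$-algebra with generators $f_{i,r}$ and relations (R3) embeds into $U^<$.
\end{Prop}

Let us first deduce the theorem. Up to the factors $\phi_i$, the image of this algebra is $\fU^F_K$, so it is $K$-free. The same applies to the $e_{i,r}$. The algebra defined over $K$ by (R1)--(R4) is spanned by ordered products of $e$'s, Cartan generators and $f$'s. It therefore maps isomorphically onto $\bigoplus_m\fU_K\phi^m$. Over $K$ every two-sided ideal is Poisson. Imposing \eqref{trunc} and tensoring with $k$, we get $\CU^\ul_\mu(\eps)\simeq\fU^\ul_\mu\otimes_Rk$. The rest of Theorem~\ref{pres} follows from Theorem~\ref{main}.

The proof of the proposition adapts the classical argument that lowers the degree of a relation by a simple reflection. Fix $j\in I$. Let $\CF$ be the $K$-algebra defined by only those relations (R3) that have at most one letter of color other than $j$. Grade it by the number of such letters. Then $\CF$ is the tensor algebra of the $\CF_0$-bimodule $\CF_1$. Let $V\subset\CF_1$ be the $K$-span of
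\[
f_{l,r}\quad(l\ne j)\qquad\text{and}\qquad f_{j,0}f_{l,r}-v^{-1}f_{l,r}f_{j,0}\quad(l-j).
\]
Let $U_j$ and $U^j$ be the subalgebras of $U^<$ generated by the $f_{j,r}$ and by $V$, respectively.

\subsection{A tensor decomposition}

\begin{Lem}\label{indep}
The multiplication map $U_j\otimes U^j\to U^<$ is injective.
\end{Lem}

\begin{proof}
We use the shuffle embedding $X\mapsto\widetilde X$ of \cite{NT}:
\begin{equation}\label{shuffle}
f_{l_1,r_1}\cdots f_{l_n,r_n}\mapsto\sum\ \prod_ax_a^{r_a}\prod_{a<b}\frac{x_a-v^{(\alpha_{l_a},\alpha_{l_b})}x_b}{x_a-x_b}.
\end{equation}
The sum is over the color-preserving permutations of the variables. From now on, $x_1,x_2,\dots$ denote the variables of color $j$, and $y_1,\dots,y_d$ those of adjacent colors. Every summand vanishes when $x_1=v^{-1}y_t$ and $x_2=vy_t$. This is the wheel condition.

The second type of generator of $V$ maps to $(1-q^{-1})xy^r/(x-y)$. Hence for $X\in U^j$ and any $x=x_a$, the function $\widetilde X$ has the form
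\[
x\cdot(\text{a polynomial in $x$ of degree}<d)\Big/\prod_t(x-y_t).
\]
By an \emph{$m$-specialization} we mean a substitution $x_a=v^{-1}y_{t_a}$ for $a\le m$, with distinct $t_a$. Suppose that all $(m+1)$-specializations of $\widetilde X$ vanish. Then any $m$-specialization, as a function of $x_{m+1}$, vanishes at $v^{-1}y_t$ for the $d-m$ unused indices $t$. It also vanishes at the $m$ points $vy_{t_a}$, by the wheel condition. So it is zero. By induction, a nonzero $X\in U^j$ with $m$ letters of color $j$ has a nonzero $m$-specialization.

Now suppose that $\sum b_\alpha X_\alpha=0$ is a homogeneous relation, where the $b_\alpha\in U_j$ are linearly independent and the $X_\alpha\in U^j$ are nonzero. Let $m$ be the largest number of letters of color $j$ in an $X_\alpha$. Under an $m$-specialization, a term of $\widetilde{b_\alpha X_\alpha}$ survives only if all the specialized variables belong to $X_\alpha$. What remains is a common nonzero factor times $\sum\widetilde b_\alpha(x_{m+1},\dots)\widetilde X_\alpha$, summed over the $X_\alpha$ with $m$ such letters. So all $m$-specializations of these $\widetilde X_\alpha$ vanish, which is a contradiction.
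\end{proof}

\begin{Lem}\label{decomp}
We have $\CF=\CF_0\otimes T(V)$. The kernel $\CK$ of $\CF\to U^<$ equals $\CF_0\otimes\CR$, where $\CR=\CK\cap T(V)$.
\end{Lem}

\begin{proof}
By the quadratic relation, $\CF_0$ is spanned by ordered monomials. They are linearly independent in $U^<$ \cite[Appendix~E]{FT}. So $\CF_0$ is free and embeds into $U_j$.

We claim that $\CF_1=\CF_0V$. Work modulo $\sum_rf_{j,r}\CF$. If $l$ is not adjacent to $j$, then $f_lf_j\equiv0$. If $l-j$, then $(x-v^{-1}y)f_l(y)f_j(x)\equiv0$, so each $f_{l,r}f_{j,s}$ is congruent to an element of $V$. Next, $\CT(g\,f_l(y)f_j(x_1)f_j(x_2))\equiv0$ if $g$ is divisible by $x_1-v^{-1}y$. By the Serre relation, the same holds if $g$ is symmetric in $x_1,x_2$. These two kinds of $g$ span all Laurent polynomials, and the claim follows.

The generators of $V$ are linearly independent in $U^<$. So Lemma~\ref{indep} gives $\CF_1=\CF_0\otimes V$, and hence $\CF=\CF_0\otimes T(V)$. The same lemma gives the description of $\CK$.
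\end{proof}

\subsection{Proof of Proposition~\ref{serre}}
Suppose that the kernel is nonzero in a degree $\bn$ with $|\bn|$ minimal. Choose $j$ with $(\bn,\alpha_j)>0$, that is, $2n_j>d$ where $d=\sum_{l-j}n_l$. The degree $\bn'=s_j\bn$ has $n'_j=d-n_j<n_j$. Let $\CP\subset\CK$ be the ideal generated by the remaining relations (R3). Then $\CK=\CP$ in all degrees below $\bn$. By Lemma~\ref{decomp}, it suffices to show that $\CR_\bn\subset\CP$.

The algebra $U_v(\mathfrak{sl}_2)$ generated by $e_{j,0}$, $f_{j,0}$ and $(\psi^+_{j,0})^{\pm1}$ acts on the unshifted quantum loop algebra by the adjoint action:
\[
\ad(f)X=f_{j,0}X-v^{(\alpha_j,\bm)}Xf_{j,0},\qquad \ad(e)X=[e_{j,0},X](\psi^+_{j,0})^{-1}\qquad(X\in U^<_\bm).
\]
Here $V$ is a sum of the standard lattices in modules of dimensions one and two. So the divided powers act on $T(V)$, and they preserve $\CR$ and $V\CR+\CR V$. Lusztig's symmetry \cite[\S5.2]{L} is expressed through divided powers. It therefore maps the degree $\bn'$ part of each of these submodules bijectively onto its degree $\bn$ part. The formula for $\ad(f)$ is also valid on $T(V)\subset\CF$, since it holds on $V$.

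Suppose that $d\le2$. Then $n_j\ge d$. If $n_j>d$, then $T(V)_\bn=0$. If $n_j=d$, then $\CR_\bn=\ad(f)^d\,\CR_{\bn'}$, because $v+v^{-1}$ is invertible in $K$. In both cases $\CR_\bn\subset\CP$.

Suppose that $d\ge3$. The Dynkin diagram has no triangles, so each relation (R3) has at most two letters of colors adjacent to $j$. Hence
\[
\CR_{\bn'}\subset\CP_{\bn'}\subset\CF_1\CK+\CK\CF_1=\CF_0\otimes(V\CR+\CR V).
\]
Thus $\CR_{\bn'}\subset V\CR+\CR V$. Applying the symmetry, we get $\CR_\bn\subset V\CR+\CR V$. By the minimality of $\bn$, this gives $\CR_\bn\subset\CP$. \qed

\end{document}
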